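\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newenvironment{proof}[1][]
    {\par\medbreak{\noindent\bfseries Proof#1.\quad}}
    {\hbox{}\hfill$\square$\bigbreak}
\def\N{\mathbb{N}}
\def\Q{\mathbb{Q}}
\def\E{\mathbb{E}}
\def\S{\mathcal{S}^{\downarrow}}
\def\one{\mathbf{1}}

\begin{document}

\title{A Pathwise Construction of Ranked Fragmentations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of Berestycki's theorem that a homogeneous
ranked fragmentation without erosion is a pure jump process driven by a
Poisson point process. We first observe that a dislocation never
increases the uniform distance between two ranked sequences. This lets
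us build the path deterministically from the Poisson atoms, with a bound
on its increments which makes the pure jump property immediate. We then
identify its law by comparing two Markov chains with bounded rates. The
proof also shows that the atoms determine the path.
\end{abstract}

\section{Introduction}

A ranked fragmentation records, in decreasing order, the masses of the
pieces of a crumbling object. In the homogeneous case without erosion,
its law is specified by a measure $\nu$ on sequences of proportions:
informally, each mass $x$ breaks into $xs_1,xs_2,\dots$ at rate
$\nu(ds)$.

The simplest example is that of a finite measure $\nu$ carried by binary
splits. Attach to each rank $k$ a Poisson clock. When it rings, split the
$k$-th largest fragment and sort the masses again. If $\nu$ is infinite,
however, each clock rings on a dense set of times, and this recipe has no
first step.

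Berestycki \cite[Section 3.3, Theorem 9 of the arXiv version]{berestycki}
proved that the description nevertheless remains correct. His proof
starts from Bertoin's fragmentation of $\N$ \cite{bertoin1} and relabels
its Poisson atoms by the ranks of the blocks they hit. A martingale
argument shows that the relabelled atoms are again Poisson. The pure jump
property is then derived from the existence of block frequencies at all
times simultaneously, the representation of a tagged block by a
subordinator, and an interval fragmentation which reduces the problem to
finitely many blocks. Basdevant \cite{basdevant} invokes the same scheme
for time-inhomogeneous fragmentations.

We go in the opposite direction, from the atoms to the fragmentation, and
need none of these four tools. The argument rests on three facts. A
dislocation is $1$-Lipschitz for the uniform distance. It moves no
coordinate by more than $1-s_1$. At rank $k$, it leaves the first $k-1$
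coordinates alone. Consequently, errors made by omitting atoms merely add
up, and the variation of each coordinate is dominated by a convergent sum
over atoms.

Truncating a Poisson measure indexed by ranks is not a new idea. The
closest construction is that of Cepeda \cite{cepeda}, who follows
Fournier \cite{fournier} and Fournier and L\"ocherbach \cite{fl}. He
obtains ranked coalescence-fragmentation processes as limits in law of
finite systems, using the same cut-off on $s_1$ as below, the behaviour
of $\ell^1$-type distances under sorting, and Gronwall estimates in
expectation. What we add is that, for the uniform distance, the estimate
is deterministic and takes a few lines, and that it yields Berestycki's
theorem.

In section 2 we prove the three facts and recall the definition of the
process. In section 3 we state the theorem, construct the path, check
that every atom produces a jump, and identify the law.

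\section{Definitions and first properties}

\subsection{Ranked sequences and dislocations}

Let $\S$ be the set of sequences $x_1\geq x_2\geq\dots\geq0$ with sum at
most $1$, and write $\one=(1,0,0,\dots)$. This space is compact for the
distance $\|x-y\|=\sup_i|x_i-y_i|$, and $x_i\leq1/i$ for all $x\in\S$.

The $i$-th largest term of a summable nonnegative family $(a_j)$, padded
with zeros if necessary, is
$a^{\downarrow}_i=\sup_{\#J=i}\min_{j\in J}a_j$. Hence, for
$\delta\geq0$,
\begin{equation}\label{sort}
a_j\leq b_j+\delta\ \text{ for all }j
\quad\Longrightarrow\quad
a^{\downarrow}_i\leq b^{\downarrow}_i+\delta\ \text{ for all }i.
\end{equation}
In particular, sorting does not increase uniform distances.

\begin{definition}
For $s,x\in\S$ and $k\in\N$, the dislocation $D_{s,k}x\in\S$ is obtained
from $x$ by replacing $x_k$ with $s_1x_k,s_2x_k,\dots$ and sorting.
\end{definition}

\begin{lemma}\label{three}
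Write $D=D_{s,k}$. For all $x,y\in\S$:
\begin{enumerate}
\item[(a)] $\|Dx-Dy\|\leq\|x-y\|$;
\item[(b)] $s_1x_i\leq(Dx)_i\leq x_i+1-s_1$ for all $i$, and therefore
$\|Dx-x\|\leq1-s_1$;
\item[(c)] $(Dx)_i=x_i$ for $i<k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Before sorting, the lists defining $Dx$ and $Dy$ differ term by term by
at most $\|x-y\|$, so (\ref{sort}) gives (a). For (b), pad $x$ with
zeros. Match $x_k$ with $s_1x_k$, the added zeros with the $s_jx_k$ for
$j\geq2$, and the other terms with themselves. Since $s_j\leq1-s_1$ for
$j\geq2$, each term $b$ is matched with a number in $[s_1b,b+1-s_1]$, and
(\ref{sort}) applies again. Finally (c) holds because no new piece
exceeds $x_k$.
\end{proof}

\subsection{Partition fragmentations}

For $s\in\S$, colour the positive integers independently, using colour
$j$ with probability $s_j$ and no colour with the remaining probability.
The colour classes and the uncoloured singletons form the
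\textit{$s$-paintbox} partition, whose law is denoted by $\mu_s$. Put
$[m]=\{1,\dots,m\}$. The \textit{frequency} of $B\subseteq\N$ is
$\liminf_m\#(B\cap[m])/m$, and $\Lambda(\pi)\in\S$ is the ranked sequence
of the frequencies of the blocks of a partition $\pi$. Kingman's theorem
\cite{kingman} states that an exchangeable random partition $\pi$ has
conditional law $\mu_s$ given $\Lambda(\pi)=s$.

Fix a \textit{L\'evy measure} $\nu$ on $\S$, meaning that
$$\nu(\{\one\})=0,\qquad \int(1-s_1)\,\nu(ds)<\infty.$$
We recall Bertoin's construction \cite{bertoin1}. Let $H$ be a Poisson
point process with marks $(s,\Delta,\ell)$ and intensity
$\nu(ds)\mu_s(d\Delta)\otimes\#$, where $\#$ is counting measure on the
labels $\ell\in\N$. Call an atom \textit{$m$-visible} if $\ell\leq m$ and
$\Delta$ splits $[m]$. Such atoms occur at a finite rate, since an
$s$-paintbox splits $[m]$ with probability at most
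$1-s_1^m\leq m(1-s_1)$. Start with $[m]$ as a single block. At each
$m$-visible atom, replace the block with least element $\ell$, if there
is one, by its intersections with the blocks of $\Delta$. These processes
are consistent in $m$ and define a process $\Pi$ of partitions of $\N$.
Each $\Pi(t)$ is exchangeable \cite{bertoin1}.

Ranked fragmentations are, by definition, continuous in probability. To
say that a homogeneous ranked fragmentation $\lambda$ \textit{has L\'evy
measure $\nu$ and no erosion} means that it has the finite-dimensional
distributions of $\Lambda(\Pi)$; see \cite[Section 3.1]{berestycki}.
These are the only two properties of $\lambda$ that we use.

\section{Poisson construction of homogeneous fragmentations}

A c\`adl\`ag real function $f$ is \textit{pure jump} if
$f(t)=f(0)+\sum_{0<u\leq t}(f(u)-f(u-))$ for every $t$, the series being
absolutely convergent.

\begin{theorem}[Berestycki]\label{main}
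Let $\lambda$ be a homogeneous ranked fragmentation with L\'evy measure
$\nu$ and no erosion, taken in its c\`adl\`ag version. On a possibly
enlarged probability space there is a Poisson point process
$K=(S(t),k(t))_{t\geq0}$ on $\S\times\N$, with intensity $\nu\otimes\#$,
such that almost surely:
\begin{enumerate}
\item for every $k$, the process $\lambda_1+\dots+\lambda_k$ is
nonincreasing and pure jump;
\item $\lambda(t)=D_{S(t),k(t)}\lambda(t-)$ if $K$ has an atom at time
$t$, and $\lambda(t)=\lambda(t-)$ otherwise;
\item if $\nu(s_2>0)=\infty$, then $\lambda$ jumps at every atom of $K$.
\end{enumerate}
\end{theorem}

In \cite{berestycki} the condition $\nu(s_2>0)=\infty$ is a standing
assumption. Here it enters only in the last assertion. The existence of
the c\`adl\`ag version will also come out of the proof.

We begin with a Poisson point process $K$ of intensity $\nu\otimes\#$,
and build from it a path $X$ with the three properties. We then show that
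$X$ has the law of $\lambda$.

\subsection{Construction of the path}

Define purely atomic measures on the time axis by
$$\xi_i(I)=\sum_{u\in I,\ k(u)\leq i}\bigl(1-S_1(u)\bigr),\qquad i\in\N,$$
where the sum runs over atoms of $K$. The mean of $\xi_i([0,t])$ is
$it\int(1-s_1)\nu(ds)$. Thus, almost surely, every $\xi_i$ is finite on
bounded intervals. Also, almost surely, the atoms occur at distinct
positive times and satisfy $S_1<1$. Fix such a realization.

The sets
$$A_n=\{(s,k):\ s_1<1-1/n,\ k\leq n\}$$
increase with $n$ and eventually contain any given atom. Each contains
finitely many atoms in bounded time, since $\xi_n$ is locally finite. Let
$X^n$ be the step function which starts from $\one$ and undergoes, in
chronological order, the dislocations given by the atoms in $A_n$.

\begin{lemma}\label{path}
The paths $X^n$ converge, uniformly on bounded intervals, to a
c\`adl\`ag path $X$ which satisfies assertions 1 and 2 of Theorem
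\ref{main}. Moreover, for all $i$ and $u<t$,
\begin{align}
|X_i(t)-X_i(u)|&\leq\xi_i((u,t]),\label{var}\\
X_i(t)&\geq X_i(u)\bigl(1-\xi_i((u,t])\bigr).\label{low}
\end{align}
\end{lemma}

\begin{proof}
Fix $m$ and $p>n$. Coordinates of index greater than $m$ lie in
$[0,1/m]$, so
$$\delta(t):=\frac1m\vee\|X^p(t)-X^n(t)\|
=\frac1m\vee\max_{i\leq m}|X^p_i(t)-X^n_i(t)|.$$
At an atom in $A_n$, both paths undergo the same dislocation, and
$\delta$ does not increase, by Lemma \ref{three}(a). At an atom $(s,k)$
in $A_p\setminus A_n$, only $X^p$ moves. Then $\delta$ is unchanged if
$k>m$, by (c), and increases by at most $1-s_1$ if $k\leq m$, by (b).
Therefore
\begin{equation}\label{cauchy}
\sup_{t\leq T}\|X^p(t)-X^n(t)\|\leq\frac1m+
\sum_{\substack{u\leq T,\ k(u)\leq m\\ (S(u),k(u))\notin A_n}}
\bigl(1-S_1(u)\bigr).
\end{equation}
The last sum is a remainder of the convergent series $\xi_m([0,T])$, so
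it tends to $0$ as $n\to\infty$. As $m$ is arbitrary, $(X^n)$ is
uniformly Cauchy on $[0,T]$.

The limit $X$ is c\`adl\`ag, and $X^n(t-)\to X(t-)$. For each $t$, the
identity in assertion 2 holds for $X^n$ when $n$ is large. It passes to
the limit because dislocations are continuous. By (b), (c) and the
inequality $\prod(1-a_j)\geq1-\sum a_j$ for $a_j\in[0,1]$, each $X^n$
satisfies (\ref{var}) and (\ref{low}). Hence so does $X$.

By (\ref{var}), $X_i$ has locally finite variation, and $|dX_i|\leq\xi_i$
as measures. Since $\xi_i$ is carried by a countable set, $X_i$ is pure
jump, and so is $X_1+\dots+X_k$. Finally, a dislocation cannot increase
the sum of the $k$ largest masses, because any $k$ pieces come from at
most $k$ fragments. This sum is thus nonincreasing along $X^n$, and hence
along $X$.
\end{proof}

\subsection{Every atom is a jump}

\begin{lemma}\label{positive}
If $\nu(s_2>0)=\infty$, then almost surely $X_i(t-)>0$ for all $i$ and
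all $t>0$, and $X$ jumps at every atom of $K$.
\end{lemma}

\begin{proof}
Almost surely, for every $i$, the times of the atoms with $k=i$ and
$S_2>0$ are dense. By (\ref{low}),
$X_i(t-)\geq X_i(u)(1-\xi_i((u,t)))$, and $\xi_i((u,t))\to0$ as
$u\uparrow t$. So $X_i(t-)>0$ as soon as $X_i(u)>0$ for times $u<t$
arbitrarily close to $t$.

Let $\zeta=\inf\{t:X_1(t)=0\}\in(0,\infty]$. We show by induction on $i$
that $X_i(t-)>0$ for all finite $t\in(0,\zeta]$. For $i=1$ this follows
from the preceding observation. Assume it for $i$. An atom at time
$u\in(0,\zeta)$ with $k(u)=i$ and $S_2(u)>0$ splits the $i$-th fragment
into at least two positive pieces, so that $X_{i+1}(u)>0$. Such times are
dense in $(0,\zeta)$, and the observation gives the claim for $i+1$.

If $\zeta$ were finite, right-continuity would give $X_1(\zeta)=0$. But
at most one fragment breaks at time $\zeta$, so
$X_1(\zeta)\geq X_2(\zeta-)>0$. Hence $\zeta=\infty$.

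An atom $(s,k)$ at time $t$ now lowers the sum of the squared masses by
$X_k(t-)^2(1-\sum_js_j^2)$. This is positive, since
$\sum_js_j^2\leq s_1<1$.
\end{proof}

\subsection{Identification of the law}

\begin{lemma}\label{law}
The processes $X$ and $\Lambda(\Pi)$ have the same finite-dimensional
distributions.
\end{lemma}

\begin{proof}
For $n\geq2$, let $\nu_n$ be the restriction of $\nu$ to
$\{s_1<1-1/n\}$; it is a finite measure. Let $\Pi^n$ be constructed like
$\Pi$, from those atoms of $H$ for which $s_1<1-1/n$. Call a mass
\textit{large} if it exceeds $1/n$, and let $x^{(n)}$ be the sequence $x$
with all other masses replaced by $0$.

We first claim that $X^n(\cdot)^{(n)}$ and $\Lambda(\Pi^n(\cdot))^{(n)}$
are both the following Markov jump chain. It starts from $\one$, and from
a state $y$ it moves to $(D_{s,k}y)^{(n)}$ at rate $\nu_n(ds)$, for each
$k$ such that $y_k>0$. There are fewer than $n$ such indices, so the
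total rate is bounded and this specifies a unique law.

For $X^n$ the claim follows from the definition. Large masses have rank
less than $n$, and dislocating any other mass neither creates a large
mass nor changes the rank of one.

For $\Pi^n$, give each large block the clock formed by the retained atoms
whose label is its least element. By the strong Markov property of $H$,
each time one of these clocks rings, the clocks of the resulting large
blocks are independent of each other and of the past, with marks
arriving at rate $\nu_n(ds)\mu_s(d\Delta)$. A large block stays intact
until its clock rings, while the other blocks have no large subsets. When
a block of frequency $y_k$ is cut by an independent $s$-paintbox, the law
of large numbers shows that its pieces have frequencies
$y_ks_1,y_ks_2,\dots$, apart from singletons. This proves the claim.

Next we show that $\Lambda(\Pi^n(t))\to\Lambda(\Pi(t))$ in probability
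for fixed $t$. This is the standard estimate behind the continuity of
Kingman's correspondence (see \cite[Chapter 2]{bertoin2}). Let
$\Lambda^m(\pi)$ be the ranked sequence of the numbers $\#(B\cap[m])/m$,
for $B$ a block of $\pi$. In an $s$-paintbox, the number $N_j$ of
elements of $[m]$ with colour $j$ is binomial, so
$\E\sum_j(N_j/m-s_j)^2\leq1/m$. Each uncoloured element contributes a
term $1/m$. By (\ref{sort}) and Kingman's theorem, every exchangeable
$\pi$ therefore satisfies
$$\E\|\Lambda^m(\pi)-\Lambda(\pi)\|\leq\frac1{\sqrt m}+\frac1m
\leq\frac2{\sqrt m}.$$
Only finitely many $m$-visible atoms occur up to time $t$, and all of
them are retained when $n$ is large. So almost surely $\Pi^n(t)$ and
$\Pi(t)$ eventually agree on $[m]$. Both are exchangeable, and hence
$$\limsup_{n\to\infty}\E\|\Lambda(\Pi^n(t))-\Lambda(\Pi(t))\|
\leq\frac4{\sqrt m}\qquad\text{for every }m.$$

Since $\|x^{(n)}-x\|\leq1/n$, the finite-dimensional distributions of the
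chain converge to those of $\Lambda(\Pi)$. By Lemma \ref{path} they also
converge to those of $X$.
\end{proof}

\begin{proof}[ of Theorem \ref{main}]
The path $X$ is a measurable function of $K$ and satisfies the three
assertions, by Lemmas \ref{path} and \ref{positive}. It remains to
realize it on the space where $\lambda$ is given. By Lemma \ref{law},
$(\lambda(t))_{t\in\Q_+}$ has the law of $(X(t))_{t\in\Q_+}$. Take a
regular conditional distribution of $K$ given $(X(t))_{t\in\Q_+}$,
evaluate it at $(\lambda(t))_{t\in\Q_+}$, and draw a point process from
it (this is the usual transfer argument
\cite[Theorem 6.10]{kallenberg}). The result is Poisson with intensity
$\nu\otimes\#$, and the path $X$ built from it almost surely agrees with
$\lambda$ at all rational times. As $\lambda$ is continuous in
probability, $X$ is a c\`adl\`ag version of $\lambda$. It is
indistinguishable from any other such version, and the theorem follows.
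\end{proof}

\begin{remark}
The path is determined by the atoms. Indeed, let $Y$ be any c\`adl\`ag
path in $\S$ which starts from $\one$ and satisfies assertions 1 and 2
for the same realization of $K$. Its coordinates are pure jump. So,
between consecutive atoms in $A_n$, each of the first $m$ coordinates
moves by at most the sum of $1-S_1(u)$ over the intervening atoms with
$k(u)\leq m$. The proof of (\ref{cauchy}) then applies with $Y$ in place
of $X^p$, and gives $Y=X$. In particular, $\lambda(t)$ is a function of
the atoms of $K$ up to time $t$.
\end{remark}

\end{document}
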